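\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bo}{\partial\Omega}
\renewcommand{\d}{\mathrm{d}}

\title[Stability from an energy identity]{Stability of Coupled-Physics Inverse Problems from an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Montalto and Stefanov on H\"older stable recovery of a conductivity $\sigma$ from one internal functional $\sigma|\nabla u|^p$, $0<p\le1$. The proof does not linearize. It consists of one energy identity, expanded in two ways, and a Poincar\'e inequality obtained by pairing with the current. For $p<1$ it gives Lipschitz stability. For $p=1$ and a connected boundary it gives the exponent $s/(s+2)$ under an $H^s$ bound. We also determine when the theorem holds in a domain with cavities.
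\end{abstract}

\maketitle

\section{Introduction}

Coupled-physics, or hybrid, imaging methods use two kinds of waves, one sensitive to the material and the other able to resolve small scales; see the survey \cite{Bal}. A first inversion produces a function inside the body, and a second one has to extract the material coefficient from that function. In several methods the function is $\sigma|\nabla u|^p$, where $\sigma$ is a conductivity and $u$ is the potential induced by a known boundary voltage. The value $p=1$ corresponds to current density impedance imaging (CDII), and $p=2$ to ultrasound modulated tomography.

Montalto and Stefanov \cite{MS} proved conditional H\"older stability of the second inversion for $0<p\le 1$. They factor the differential of the forward map, and estimate a second order operator and a transport operator in coordinates adapted to the potential. They then bound the second differential and return to the non-linear problem by an extension of the abstract theorem of \cite{SU}.

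In this paper we prove their theorem by comparing the two potentials directly. We test the difference of the two equations against the difference of the two solutions. For $p<1$ the resulting identity is enough. For $p=1$ it controls only derivatives along the level surfaces of the potential, and we add a Poincar\'e inequality which follows from the divergence theorem. There is no differential, remainder estimate, transport equation or abstract stability theorem. When the boundary is connected, we also need no coordinates or coverings, and we interpolate only once. The condition that the two conductivities agree on the boundary, which is used in the proof in \cite{MS}, plays no role.

Several of the ideas come from earlier work. For $p<1$, the potential solves a weighted $(2-p)$-Laplace equation with the data as its weight \cite{Bal}, and we use the standard monotonicity of that equation. Ellipticity of the linearization in this range was shown in \cite{KS}. For $p=1$, uniqueness through the weighted least gradient problem is due to Nachman, Tamasan and Timonov \cite{NTT07,NTT09}. The plan of combining a Poincar\'e inequality along level surfaces with interpolation is that of \cite{MS}. Montalto and Tamasan \cite{MT} gave a non-linear form of the factorization in \cite{MS}. Their data are a component of the current instead of its magnitude, and they retain the adapted coordinates and the transport equation.

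The closest argument to ours is that of Lopez and Moradifam \cite{LM}; see also \cite{MO} for a recent extension. For $p=1$ they bound the angle between two currents by the difference of their magnitudes, and then integrate along curves in the level sets. In dimensions two and three, under structural assumptions on those sets, they obtain an $L^1$ estimate with exponent $1/4$ in terms of the $L^\infty$ norm of the data, for conductivities that need not be close. Our inequality \eqref{eq:angle} is a version of their angle estimate \cite[Section 2]{LM} with an additional small factor on the right. That factor is what lets the exponent approach $1$.

\subsection{Main results}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with smooth boundary, and $f\in C^{2,\alpha}(\bo)$, $0<\alpha<1$, is fixed. To a positive $\sigma\in C^2(\overline\Omega)$ we associate the solution $u\in C^{2,\alpha}(\overline\Omega)$ of
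\begin{equation}\label{eq:bvp}
\nabla\cdot\sigma\nabla u=0\quad\text{in }\Omega,\qquad u|_{\bo}=f,
\end{equation}
and the data $F(\sigma)=\sigma|\nabla u|^p$. We fix one such conductivity $\sigma_0$, with potential $u_0$. The norm of $L^2(\Omega)$ is written $\|\cdot\|$, and
\[
\A_M=\{\sigma\in C^2(\overline\Omega):\ \sigma\ge 1/M,\ \|\sigma\|_{C^2(\overline\Omega)}\le M\}.
\]
The first result needs no closeness of the conductivities.

\begin{theorem}[Comparison of two conductivities]\label{thm:comparison}
Suppose that $\nabla u_0\ne0$ on $\overline\Omega$ and that $\sigma_0,\sigma\in\A_M$. The following estimates hold with $C$ depending only on $\Omega$, $f$, $\sigma_0$, $p$ and $M$.
\begin{itemize}
\item Case $0<p<1$:
\begin{equation}\label{eq:lip}
\|\sigma-\sigma_0\|\le C\|F(\sigma)-F(\sigma_0)\|.
\end{equation}
\item Case $p=1$, with $\bo$ connected:
\begin{equation}\label{eq:cubic}
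\|\sigma-\sigma_0\|^3\le C\|F(\sigma)-F(\sigma_0)\|\,\|\sigma-\sigma_0\|_{H^1(\Omega)}^2.
\end{equation}
\end{itemize}
\end{theorem}

Interpolation then gives the main theorem, \cite[Theorem 1.2]{MS}. By a \emph{closed level surface} we mean a compact connected component of a set $\{x\in\Omega: u_0(x)=t\}$.

\begin{theorem}[H\"older stability of $F$]\label{thm:main}
Suppose that $0<p\le1$ and $\nabla u_0\neq0$ on $\overline\Omega$. If $p=1$, suppose also that $\bo$ is connected, or that $u_0$ has no closed level surface. Given $\theta\in(0,1)$, one can find $s>0$ with the following property. For each $L>0$ there are $\epsilon,C>0$ such that
\begin{equation}\label{eq:holder}
\|\sigma-\sigma_0\|\le C\|F(\sigma)-F(\sigma_0)\|^\theta
\end{equation}
whenever $\|\sigma\|_{H^s(\Omega)}<L$ and $\|\sigma-\sigma_0\|_{C^2(\overline\Omega)}<\epsilon$. If $p<1$ or $\bo$ is connected, any integer $s\ge2\theta/(1-\theta)$ will do.
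\end{theorem}

\begin{remark}
In \cite{MS} the domain is assumed to be simply connected. In the plane this makes $\bo$ connected. For $n\ge3$ it does not, and the statement for $p=1$, read literally, fails in a spherical shell (Example~\ref{ex:shell}). More generally, it fails whenever $\sigma_0\in C^\infty(\overline\Omega)$ and $u_0$ has a closed level surface (Proposition~\ref{prop:nonunique}). If $\sigma_0\notin C^\infty(\overline\Omega)$, it is vacuous for large $s$, as the proof below shows. Theorem~\ref{thm:main} therefore covers every case in which the statement has content and is true. The strict inequality written in \cite{MS} follows for $\sigma\ne\sigma_0$ by enlarging $C$.
\end{remark}

Sections~\ref{sec:energy} and~\ref{sec:stability} contain the whole proof, except when $p=1$ and $\bo$ is disconnected. That case is treated in the appendix.

\section{The energy identity}\label{sec:energy}

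We use three textbook estimates. The first is the Schauder estimate \cite[Theorems 3.7, 6.6, 6.14]{GT}: uniformly for $\sigma\in\A_M$,
\begin{equation}\label{eq:schauder}
\|v\|_{C^{2,\alpha}(\overline\Omega)}\le C\big(\|\nabla\cdot\sigma\nabla v\|_{C^{0,\alpha}(\overline\Omega)}+\|v\|_{C^{2,\alpha}(\bo)}\big).
\end{equation}
The second is the interpolation inequality \cite[Theorem 5.2]{AF}: for integers $1\le k\le s$,
\begin{equation}\label{eq:interp}
\|v\|_{H^k(\Omega)}\le C\|v\|^{1-k/s}\|v\|_{H^s(\Omega)}^{k/s}.
\end{equation}
The third combines the trace theorem with the Poincar\'e inequality \cite[Sections 5.5, 5.8.1]{Evans}: if $G$ is a bounded connected open set with smooth boundary and $c$ is the mean of $\phi\in C^1(\overline G)$ over $G$, then
\begin{equation}\label{eq:trace}
\|\phi-c\|_{L^1(\partial G)}\le C\|\nabla\phi\|_{L^1(G)}.
\end{equation}

From now on $\nabla u_0\ne0$ on $\overline\Omega$ and $\sigma_0,\sigma\in\A_M$. Set
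\[
h=\sigma-\sigma_0,\qquad w=u-u_0,\qquad \delta=\|F(\sigma)-F(\sigma_0)\|,\qquad J_0=\sigma_0\nabla u_0,
\]
and $r=|\nabla u|$, $r_0=|\nabla u_0|$. By \eqref{eq:schauder}, $r,r_0\le K$ with $K$ independent of $\sigma$. For $\xi,\eta\in\R^n$ we write $\xi\wedge\eta=(\xi_i\eta_j-\xi_j\eta_i)_{i<j}$, so that $|\xi\wedge\eta|^2=|\xi|^2|\eta|^2-(\xi\cdot\eta)^2$.

Both currents are divergence free and $w$ vanishes on $\bo$. Hence
\begin{equation}\label{eq:energy}
\int_\Omega(\sigma\nabla u-\sigma_0\nabla u_0)\cdot\nabla w\,\d x=0 .
\end{equation}
We expand this identity once in terms of the data and once in terms of $h$.

\begin{proposition}\label{prop:three}
For $0<p\le1$,
\begin{align}
(1-p)\|\nabla w\|^2+\|\nabla w\wedge\nabla u_0\|^2&\le C\delta\|\nabla w\|,\label{eq:angle}\\
\|\nabla w\|^2&\le C\|w\|\,\|h\|_{H^1(\Omega)},\label{eq:grad}\\
\|h\|&\le C\big(\delta+\|\nabla w\|\big).\label{eq:h}
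\end{align}
\end{proposition}

\begin{proof}
Let $D=rr_0-\nabla u\cdot\nabla u_0\ge0$. Since $\nabla w\wedge\nabla u_0=\nabla u\wedge\nabla u_0$, we have
\begin{equation}\label{eq:D}
|\nabla w|^2=(r-r_0)^2+2D,\qquad |\nabla w\wedge\nabla u_0|^2\le 2rr_0D\le 2K^2D.
\end{equation}
The integrand in \eqref{eq:energy} equals
\[
(\sigma+\sigma_0)D+(\sigma r-\sigma_0r_0)(r-r_0).
\]
Moreover, with $r^0=1$,
\[
\sigma r-\sigma_0r_0=\big(F(\sigma)-F(\sigma_0)\big)r^{1-p}+F(\sigma_0)\big(r^{1-p}-r_0^{1-p}\big),
\]
and $(r^{1-p}-r_0^{1-p})(r-r_0)\ge(1-p)K^{-p}(r-r_0)^2$ by the mean value theorem. As $\sigma+\sigma_0$ and $F(\sigma_0)$ have positive lower bounds, \eqref{eq:energy} yields
\[
\int_\Omega\big(D+(1-p)(r-r_0)^2\big)\,\d x\le C\int_\Omega|F(\sigma)-F(\sigma_0)|\,|r-r_0|\,\d x\le C\delta\|\nabla w\|.
\]
With \eqref{eq:D}, this is \eqref{eq:angle}.

Next, $\sigma\nabla u-\sigma_0\nabla u_0=\sigma\nabla w+(h/\sigma_0)J_0$. We insert this in \eqref{eq:energy} and integrate by parts, using $\nabla\cdot J_0=0$ and $w|_{\bo}=0$:
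\[
\int_\Omega\sigma|\nabla w|^2\,\d x=\int_\Omega w\,J_0\cdot\nabla(h/\sigma_0)\,\d x .
\]
This gives \eqref{eq:grad}.

Finally, $hr_0^p=F(\sigma)-F(\sigma_0)-\sigma(r^p-r_0^p)$. Since $|t^p-1|\le|t-1|$ for $t\ge0$, we have $|r^p-r_0^p|\le r_0^{p-1}|\nabla w|$. Now \eqref{eq:h} follows because $r_0$ has a positive lower bound.
\end{proof}

\begin{example}
Take $\sigma_0=1$, $u_0=x_n$ and $p=1$. Then \eqref{eq:angle} bounds only $\partial_1w,\dots,\partial_{n-1}w$. These still control $w$, by the Poincar\'e inequality on each horizontal slice of $\Omega$.
\end{example}

\section{Stability estimates}\label{sec:stability}

The next lemma extends the example to a general potential without examining its level surfaces. A vector field with small curl is close to a gradient, and the current is orthogonal to gradients up to a boundary term. Pairings of this kind are familiar from the theory of foliations by minimal surfaces \cite{Sullivan}. The inequality itself is the case $p=1$ of \cite[Lemma 3.1]{MS}, where it is derived in adapted coordinates.

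\begin{lemma}\label{lem:poincare}
If $\bo$ is connected, then
\[
\|v\|\le C\|\nabla v\wedge\nabla u_0\|\qquad\text{for all }v\in H_0^1(\Omega).
\]
\end{lemma}

\begin{proof}
By density we may take $v\in C_0^\infty(\Omega)$. Put $E=\|v\|\,\|\nabla v\wedge\nabla u_0\|$. Extend $V=v^2\nabla u_0$ by zero to a $C^1$ field on $\R^n$, and define $\phi(x)=\int_{-\infty}^{x_1}V_1(t,x')\,\d t$, where $x=(x_1,x')$. For every $j$,
\[
(V_j-\partial_j\phi)(x)=\int_{-\infty}^{x_1}(\partial_1V_j-\partial_jV_1)(t,x')\,\d t,
\]
and $\partial_1V_j-\partial_jV_1=2v(\partial_1v\,\partial_ju_0-\partial_jv\,\partial_1u_0)$. So on a fixed open ball $B\supset\overline\Omega$,
\begin{equation}\label{eq:almost}
\|V-\nabla\phi\|_{L^1(B)}\le CE .
\end{equation}
The set $G=B\setminus\overline\Omega$ is connected, since each of its points is joined by a segment in $G$ to a thin exterior collar of $\bo$, and that collar is connected. On $G$ we have $V=0$. Thus \eqref{eq:almost} and \eqref{eq:trace} give $\|\phi-c\|_{L^1(\bo)}\le CE$ for a constant $c$. Let $\nu$ be the outer unit normal of $\Omega$. Since $\nabla\cdot J_0=0$,
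\[
\int_\Omega\sigma_0r_0^2v^2\,\d x=\int_\Omega J_0\cdot(V-\nabla\phi)\,\d x+\int_{\bo}(\phi-c)\,J_0\cdot\nu\,\d S\le CE .
\]
Hence $\|v\|^2\le CE$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
If $p<1$, then \eqref{eq:angle} gives $\|\nabla w\|\le C\delta$, and \eqref{eq:h} gives \eqref{eq:lip}.

Let $p=1$. By Lemma~\ref{lem:poincare} and \eqref{eq:angle}, $\|w\|^2\le C\delta\|\nabla w\|$. We substitute this in the square of \eqref{eq:grad} and cancel one factor $\|\nabla w\|$:
\[
\|\nabla w\|^3\le C\delta\|h\|_{H^1(\Omega)}^2 .
\]
By \eqref{eq:h}, either $\|h\|\le C\|\nabla w\|$ or $\|h\|\le C\delta$. In the first case \eqref{eq:cubic} follows from the last display. In the second, $\|h\|^3\le C\delta\|h\|^2$, which also implies \eqref{eq:cubic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $p<1$ or $\bo$ is connected]
We begin with three reductions, valid for any $s$ and any $\Omega$. First, we take $\epsilon\le\frac12\min\sigma_0$, so that $\sigma_0$ and all admissible $\sigma$ lie in one class $\A_M$. Second, $\|h\|$ is then bounded, so it suffices to prove \eqref{eq:holder} with some exponent $\theta'\ge\theta$. Third, the ball $\{\|\sigma\|_{H^s(\Omega)}\le L\}$ is weakly compact, hence closed in $L^2(\Omega)$. If it does not contain $\sigma_0$, then no $\sigma$ is admissible for small $\epsilon$, and there is nothing to prove. We may therefore assume that $\|h\|_{H^s(\Omega)}\le2L$.

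For $p<1$ we conclude by \eqref{eq:lip}. For $p=1$, \eqref{eq:cubic} and \eqref{eq:interp} give $\|h\|^3\le C\delta\|h\|^{2-2/s}L^{2/s}$, that is,
\[
\|h\|\le CL^{2/(s+2)}\,\delta^{s/(s+2)} .
\]
The exponent $s/(s+2)$ is at least $\theta$ when $s\ge2\theta/(1-\theta)$.
\end{proof}

\begin{remark}
Both estimates in Theorem~\ref{thm:comparison} are homogeneous. Taking $\sigma=\sigma_0+th$ with $h\in C^2(\overline\Omega)$ and letting $t\to0$, we obtain the same estimates with $h$ in place of $\sigma-\sigma_0$ and the differential $\d F_{\sigma_0}(h)$ in place of $F(\sigma)-F(\sigma_0)$. Stability of the linearization thus comes out as a consequence.
\end{remark}

\appendix

\section{Domains with cavities}

Here $p=1$ and $\bo$ may be disconnected. We first show that a closed level surface destroys uniqueness. The mechanism, a relabelling of the level sets, is well known in CDII with other boundary conditions; see for instance \cite{NTV}.

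\begin{proposition}\label{prop:nonunique}
If $u_0$ has a closed level surface, there are conductivities $\sigma_\tau\neq\sigma_0$ with $F(\sigma_\tau)=F(\sigma_0)$ which tend to $\sigma_0$ in $C^2(\overline\Omega)$ as $\tau\to0$. If $\sigma_0\in C^\infty(\overline\Omega)$, they converge in $C^\infty(\overline\Omega)$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\{u_0=t\}$ be the surface. Since $\nabla u_0\ne0$, it has an open neighborhood $U\Subset\Omega$ with $\overline U\cap\{u_0=t\}=\Sigma$. Then $|u_0-t|\ge\eta>0$ on $\partial U$. Choose $\psi\in C_0^\infty(t-\eta,t+\eta)$ with $\psi'(t)=1$. For small $\tau\ne0$ put
\[
u_\tau=u_0+\tau\psi(u_0),\qquad\sigma_\tau=\frac{\sigma_0}{1+\tau\psi'(u_0)}\qquad\text{in }U,
\]
and $(u_\tau,\sigma_\tau)=(u_0,\sigma_0)$ elsewhere. Then $\sigma_\tau\nabla u_\tau=J_0$ and $u_\tau|_{\bo}=f$, so $F(\sigma_\tau)=F(\sigma_0)$. If $\sigma_0$ is smooth, so is $u_0$ in $\Omega$, which gives the last assertion.
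\end{proof}

\begin{example}\label{ex:shell}
For $n\ge3$ the shell $\{1<|x|<2\}$ is simply connected. With $\sigma_0=1$, the potential $u_0=|x|^{2-n}$ has no critical points, and its level surfaces are closed.
\end{example}

When there is no such surface, we replace Lemma~\ref{lem:poincare} by a bound in the maximum norm $\|\cdot\|_\infty$.

\begin{lemma}\label{lem:sup}
If $u_0$ has no closed level surface, then $\|v\|_\infty\le C\|\nabla v\wedge\nabla u_0\|_\infty$ for all $v\in C^1(\overline\Omega)$ that vanish on $\bo$.
\end{lemma}

\begin{proof}
Let $m=\|\nabla v\wedge\nabla u_0\|_\infty$. Extend $v$ by zero and $u_0$ as a $C^1$ function. By the inverse function theorem, $\overline\Omega$ is covered by $N$ images of open cubes under $C^1$ diffeomorphisms $\Phi_i$ with bounded derivatives and $u_0(\Phi_i(y))=y_n$. For $j<n$ the vector $\partial_j\Phi_i$ is orthogonal to $\nabla u_0$. So the continuous function $v\circ\Phi_i$ satisfies $|\partial_j(v\circ\Phi_i)|\le Cm$ wherever it is non-zero, and its oscillation on each slice $y_n=t$ is at most $Cm$. The values of $v$ on any one level set of $u_0$ in $\Omega$ thus lie in $N$ intervals of length $Cm$.

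Let $\Sigma$ be the component through $x\in\Omega$ of such a level set. It is closed in $\Omega$ and not compact, so it accumulates at $\bo$. Hence $v(\Sigma)$ contains every number strictly between $0$ and $v(x)$, and $|v(x)|\le NCm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $p=1$ and $u_0$ has no closed level surface]
We make the three reductions of Section~\ref{sec:stability}. Put $g=\nabla w\wedge\nabla u_0$ and $H=\|h\|_{C^2(\overline\Omega)}$. Since $\nabla\cdot\sigma\nabla w=-J_0\cdot\nabla(h/\sigma_0)$, estimate \eqref{eq:schauder} gives $\|w\|_{C^2(\overline\Omega)}\le CH$. Therefore $\|g\|_{C^1(\overline\Omega)}\le CH$, and $\|g\|^2\le C\delta H$ by \eqref{eq:angle}.

If $g\not\equiv0$, then $|g|\ge\frac12\|g\|_\infty$ at all points of $\Omega$ within distance $c\|g\|_\infty/H$ of a maximum point of $|g|$, for a fixed small $c>0$. Integrating over these points, we get
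\[
\|g\|_\infty^{n+2}\le C\|g\|^2H^n\le C\delta H^{n+1}.
\]
By Lemma~\ref{lem:sup}, the same bound holds for $\|w\|^{n+2}$. Then \eqref{eq:grad} and \eqref{eq:h} give
\[
\|h\|\le C\delta+C\delta^\kappa H^{1-\kappa},\qquad\kappa=\frac1{2n+4}.
\]
Fix an integer $k>2+n/2$. For integers $s\ge k$, the Sobolev embedding $H^k(\Omega)\subset C^2(\overline\Omega)$ and \eqref{eq:interp} give $H\le C\|h\|^{1-k/s}$. So either $\|h\|\le C\delta$, or
\[
\|h\|\le C\delta^{\theta'},\qquad\theta'=\frac{\kappa}{\kappa+(1-\kappa)k/s}.
\]
For large $s$ we have $\theta'\ge\theta$, and \eqref{eq:holder} follows in both cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Bal} G.~Bal, \emph{Hybrid inverse problems and internal functionals}, Inverse problems and applications: Inside Out II, MSRI Publ. 60, Cambridge Univ. Press, 2013; arXiv:1110.4733.

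\bibitem{Evans} L.~C. Evans, \emph{Partial differential equations}, 2nd ed., Amer. Math. Soc., 2010.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{KS} P.~Kuchment and D.~Steinhauer, \emph{Stabilizing inverse problems by internal data}, Inverse Problems \textbf{28} (2012), 084007.

\bibitem{LM} R.~Lopez and A.~Moradifam, \emph{Stability of current density impedance imaging}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1905.12860.

\bibitem{MS} C.~Montalto and P.~Stefanov, \emph{Stability of coupled-physics inverse problems with one internal measurement}, Inverse Problems \textbf{29} (2013), 125004. Numbering as in arXiv:1306.1978.

\bibitem{MT} C.~Montalto and A.~Tamasan, \emph{Stability in conductivity imaging from partial measurements of one interior current}, Inverse Probl. Imaging \textbf{11} (2017); arXiv:1408.0423.

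\bibitem{MO} A.~Moradifam and G.~Orozco-Fernandez, \emph{Quantitative stability of generalized $p$-area minimizing surfaces}, arXiv:2605.24317 (2026).

\bibitem{NTT07} A.~Nachman, A.~Tamasan and A.~Timonov, \emph{Conductivity imaging with a single measurement of boundary and interior data}, Inverse Problems \textbf{23} (2007), 2551--2563.

\bibitem{NTT09} A.~Nachman, A.~Tamasan and A.~Timonov, \emph{Recovering the conductivity from a single measurement of interior data}, Inverse Problems \textbf{25} (2009), 035014.

\bibitem{NTV} A.~Nachman, A.~Tamasan and J.~Veras, \emph{A weighted minimum gradient problem with complete electrode model boundary conditions for conductivity imaging}, SIAM J. Appl. Math. \textbf{76} (2016); arXiv:1502.04731.

\bibitem{SU} P.~Stefanov and G.~Uhlmann, \emph{Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal. \textbf{256} (2009), 2842--2866.

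\bibitem{Sullivan} D.~Sullivan, \emph{A homological characterization of foliations consisting of minimal surfaces}, Comment. Math. Helv. \textbf{54} (1979), 218--223.

\end{thebibliography}

\end{document}
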